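\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Poly}[1]{\mathcal{P}^{#1}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\TF}{\mathcal{T}_F}
\newcommand{\Fh}{\mathcal{F}_h}
\newcommand{\FT}{\mathcal{F}_T}
\newcommand{\FTs}{\mathcal{F}_T^{*}}
\newcommand{\Cf}{C_{\mathrm{f},T}}
\newcommand{\DIV}{\nabla{\cdot}}
\newcommand{\Ga}{\nabla_{\!\mathrm{a}}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uv}{\underline{v}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ue}{\underline{e}}
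\newcommand{\Uh}{\underline{U}_h}
\newcommand{\UhD}{\underline{U}_{h,0}}
\newcommand{\Ih}{\underline{I}_h}
\newcommand{\IT}{\underline{I}_T}
\newcommand{\en}[2]{\|#2\|_{\mu,\nu,#1}}
\newcommand{\Err}{\mathcal{E}_h}
\newcommand{\App}{\mathcal{N}}
\newcommand{\term}{\mathfrak{T}}

\title{A polytopal method for the Brinkman problem\\ that gains accuracy in the Darcy regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polytopal scheme of Di Pietro and Droniou for the Brinkman problem has face unknowns of degree $k$ and converges with order $k+1$ in all regimes.
We construct a scheme with the same stencil and no more globally coupled unknowns, for which the order in the Darcy-dominated regime is $2k+2$ in two dimensions.
In three dimensions it is at least $k+2$, and about $\sqrt3\,k$ for large $k$.
The velocity estimate does not involve the pressure, and its constant is independent of the coefficients, which may jump or vanish.
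For constant coefficients on a convex domain, the velocity converges in $L^2$ with order $k+2$, uniformly from pure Stokes to pure Darcy flow.
The main new tool is a pair of skew-symmetric face terms.
\end{abstract}

\section{Introduction}

The Brinkman equations describe slow viscous flow through a medium that is partly open and partly porous.
They contain the Stokes and Darcy equations as limit cases, and a discretisation designed for one limit often fails in the other \cite{MTW}.
Schemes that cope with both exist on standard meshes \cite{MTW,KS,GN,BDD,FJQ,HZ} and on polytopal ones \cite{Vacca,ZCL,DD,XC}.
Our starting point is the scheme of Di Pietro and Droniou \cite{DD}.
In dimension $d$, its globally coupled unknowns are one pressure value per element and
\[
N_k:=d\,\dim\Poly{k}(F)
\]
velocity values per face $F$.
The main theorem of \cite{DD} bounds the energy error by $h^{k+1}$ in every regime, the regime of an element being measured by a local friction coefficient.

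This rate has a different meaning at the two ends of the range.
For Stokes flow it is a rate in an $H^1$-like norm, and corresponds to order $k+2$ in $L^2$.
When friction dominates it is a rate in $L^2$, so one order is lost.
The same happens in \cite{BDD}, and in \cite{FJQ}, where order $k+2$ is obtained for a projection of the error in the Stokes-dominated regime.
The simplicial methods of \cite{MTW,GN} and the recent one of Huang and Zhao \cite{HZ} retain order $k+2$ in the Darcy limit.
They use more than $N_k$ unknowns per face, since they combine normal moments of degree $k+1$ with tangential moments of degree $k$.
The method of \cite{KS} has normal face unknowns only, but couples neighbouring elements directly through penalty terms.
We are not aware of a hybrid method that reaches order $k+2$ in all regimes with $N_k$ unknowns per face, even on triangles.

We construct such a method on general polytopal meshes, for every $k\ge0$.
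Moreover, its order \emph{increases} when friction dominates.
Theorem~\ref{thm:error} gives an estimate of the same form as that of \cite{DD}, in which each Darcy-dominated element contributes at order at least $k+2$.
If its neighbours are Darcy-dominated too, it contributes at order $m+1$, where $m$ is the largest integer such that $\dim\Poly{m}(F)\le N_k$.
In two dimensions $m+1=2k+2$, so the order of \cite{DD} is doubled.
The estimate has no pressure terms, and the viscosity may vanish on part of the domain.
Theorem~\ref{thm:L2} gives the uniform $L^2$-estimate.
In exchange, the local problems are larger and the matrix is not symmetric, although the velocity form is coercive with no parameter to tune.

The construction rests on two observations.
First, by the momentum equation, the high-degree part of the pressure on a face is essentially determined by the tangential velocity and the data.
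Second, when friction dominates, the vorticity is essentially determined by the data, so the tangential viscous traction is determined by the normal velocity.
Either relation allows one to drop a group of face unknowns, at the price of a face term with no definite sign.
We subtract the transpose of this term.
This is consistent because the transpose is a single-valued flux, and it makes the face term skew-symmetric.
In three dimensions, the first relation also requires a face projector that depends on the coefficients.

Several ingredients come from earlier work.
The friction coefficient is from \cite{BDD}, and the discrete gradient and Darcy potential are higher-degree versions of those in \cite{DD}.
The stabilisation is of the type introduced by Lehrenfeld and Sch\"oberl \cite{LS}; see also \cite{CDE}.
For the Stokes problem, Lederer, Lehrenfeld and Sch\"oberl \cite{LLS} removed the highest normal moments from the coupled unknowns and restored them in the right-hand side.
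Testing the load with a divergence-preserving reconstruction is Linke's idea \cite{Linke}, carried over to polytopes by means of submeshes in \cite{FM,CQD}.
Obtaining coercivity from a consistent skew-symmetric term is familiar from discontinuous Galerkin methods \cite{OBB}.

Section~\ref{sec:setting} describes the setting.
Section~\ref{sec:scheme} contains the scheme and the main results.
Section~\ref{sec:orders} discusses the resulting orders and shows that they are the best possible within a natural class of schemes.
The proofs of the main results are in Section~\ref{sec:analysis}.
The paper is theoretical and reports no computations.

\section{Setting}\label{sec:setting}

\subsection{Continuous problem}

Let $\Omega\subset\Real^d$, $d\in\{2,3\}$, be a connected Lipschitz polytope of unit diameter.
The coefficients $\mu\ge0$ and $\nu\ge0$ are piecewise constant, satisfy $\mu+\nu>0$, and have maxima $\overline\mu$ and $\overline\nu$.
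Let $L^2_0(\Omega)$ be the space of square-integrable functions with zero mean.
Given $f\in L^2(\Omega)^d$ and $g\in L^2_0(\Omega)$, we seek a velocity $u$ and a pressure $p\in L_0^2(\Omega)$ with
\begin{equation}\label{eq:strong}
-\DIV(\mu\nabla u)+\nu u+\nabla p=f,\qquad \DIV u=g\qquad\text{in $\Omega$}.
\end{equation}
On $\partial\Omega$ the normal component of $u$ vanishes, and so does its tangential component where $\mu>0$.

\subsection{Discrete setting}

\subsubsection{Mesh and notation}

The mesh has elements $\Th$ and planar faces $\Fh$, and belongs to a regular sequence in the sense of \cite[Definition~1.9]{HHO}, as in \cite{DD}.
Thus it has a shape-regular matching simplicial submesh, and the simplices inside an element $T$ have diameters comparable to the diameter $h_T$ of $T$.
We set $h:=\max_Th_T$.
The coefficients take constant values $\mu_T,\nu_T$ in each $T$.
We write $\FT$ for the faces of $T$ and $\TF$ for the one or two elements that share $F$.
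Each face has a fixed unit normal $n_F$, and $n_{TF}=\pm n_F$ points out of $T$.

The notation $a\lesssim b$ stands for $a\le Cb$, where $C$ depends only on $\Omega$, the mesh regularity and the degree $k$, and never on $\mu$ or $\nu$.
We write $a\simeq b$ if $a\lesssim b\lesssim a$.
An element has $\lesssim1$ faces and simplices, and $h_F\simeq h_T$ for $F\in\FT$.

We denote by $(\cdot,\cdot)_Y$, $\|\cdot\|_Y$ and $|\cdot|_{s,Y}$ the product and norm of $L^2(Y)$ and the seminorm of $H^s(Y)$.
The broken seminorm on the mesh is $|\cdot|_{s,\Th}$.
On $F\in\FT$ we set $y_n:=y\cdot n_{TF}$, $y_t:=y-y_nn_{TF}$ and $\partial_nw:=(\nabla w)n_{TF}$, and $\nabla_F$ is the tangential gradient.
With $\Ga w:=\nabla w-(\nabla w)^\top$, we have
\begin{equation}\label{eq:vorticity}
(\Ga w)n_{TF}=\partial_nw_t-\nabla_Fw_n .
\end{equation}
Finally, $L_Tw:=\nu_Tw-\mu_T\Delta w$.
Terms multiplied by $\mu_T$ are omitted when $\mu_T=0$.

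\subsubsection{Polynomial spaces}

For an element or face $Y$, let $\Poly{l}(Y)$ be the space of polynomials of degree at most $l$, and $\pi_Y^l$ the $L^2$-orthogonal projector onto it, acting componentwise.
By \cite[Lemma~1.31 and Theorem~1.45]{HHO}, for $F\in\FT$ and integers $0\le i\le s\le l+1$,
\begin{equation}\label{eq:approx}
\|v\|_F\lesssim h_T^{-1/2}\|v\|_T+h_T^{1/2}|v|_{1,T},
\qquad
|v-\pi_T^lv|_{i,T}\lesssim h_T^{s-i}|v|_{s,T}.
\end{equation}
All degrees below are bounded in terms of $k$.
Each $Y$ contains a ball, of its own dimension, of radius $\simeq h_Y$.
The norms of a polynomial on this ball, on $Y$ and on the convex hull of $Y$ are therefore equivalent.
We use the resulting inverse and discrete trace inequalities freely.

Let $x_Y$ be the centroid of $Y$.
For a polynomial vector field $y$ tangent to $Y$, the Poincar\'e operator is
\[
\Lambda_Yy(x):=\int_0^1y\big(x_Y+\theta(x-x_Y)\big)\cdot(x-x_Y)\,d\theta .
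\]
It raises the degree by at most one, and
\begin{equation}\label{eq:Lambda}
\Lambda_Y\nabla q=q-q(x_Y),\qquad\|\Lambda_Yy\|_Y\lesssim h_Y\|y\|_Y,
\end{equation}
with $\nabla_F$ in place of $\nabla$ on a face.
For a tangent field $y\in L^2(F)^d$, define the scalar polynomial
\[
K_Fy:=(\pi_F^{k+1}-\pi_F^k)\,\Lambda_F\,\pi_F^{k+1}y .
\]
Then $K_Fy=0$ if $y$ is a polynomial of degree at most $k-1$, and
\begin{equation}\label{eq:K}
\|K_Fy\|_F\lesssim h_F\|y\|_F,
\qquad
K_F\nabla_Fq=(\pi_F^{k+1}-\pi_F^k)q\quad\forall q\in\Poly{k+2}(F).
\end{equation}

\subsubsection{Local friction coefficient and types of faces}

For $T\in\Th$, set
\[
\Cf:=\frac{\nu_Th_T^2}{\mu_T}\in[0,+\infty],\qquad\kappa_T:=\mu_T+\nu_Th_T^2>0 .
\]
As in \cite{BDD,DD}, $T$ is called Darcy-dominated if $\Cf\ge1$ and Stokes-dominated otherwise.
A face $F$, internal or not, is called
\begin{itemize}
\item a \emph{slip face} if $\mu_T=0$ for some $T\in\TF$;
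\item a \emph{Darcy face} if it is not a slip face and $\Cf\ge1$ for all $T\in\TF$;
\item a \emph{Stokes face} in the remaining cases.
\end{itemize}
For each Stokes or Darcy face we fix an element $T_F\in\TF$ with the smallest value of $\kappa_T$.
We write $\mu_F,\nu_F,\kappa_F$ for the values in $T_F$; note that $\mu_F>0$.
The Stokes and Darcy faces with $T_F=T$ form the set $\FTs$.

\begin{definition}[Piecewise regular solution]\label{def:solution}
A pair $(u,p)$ with $p\in L_0^2(\Omega)$ is a piecewise regular solution if the following hold.
\begin{enumerate}
\item[(i)] In each $T\in\Th$, $u\in H^1(T)^d$, $\mu_Tu\in H^2(T)^d$, $p\in H^1(T)$, and \eqref{eq:strong} is satisfied.
\item[(ii)] The traction $\mu(\nabla u)n_F-pn_F$ and the normal velocity $u\cdot n_F$ are continuous across internal faces, and $u\cdot n_F=0$ on boundary faces.
\item[(iii)] The velocity is continuous across internal Stokes and Darcy faces, and vanishes on boundary Stokes faces.
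\end{enumerate}
\end{definition}

If $\mu>0$, the weak solution of \eqref{eq:strong} is piecewise regular as soon as $u$ is in $H^2$ on each element.
Indeed, the momentum equation then gives $p\in H^1(T)$, and the rows of $\mu\nabla u-pI$ are in $H(\operatorname{div};\Omega)$.
If $\mu=0$, the same is true of the Darcy solution as soon as $u$ is in $H^1$ on each element.
The definition therefore covers all solutions considered in the error analysis of \cite{DD}.
It also allows the pressure to jump where $\mu$ does.

\section{A scheme of higher order for the Brinkman problem}\label{sec:scheme}

\subsection{Spaces}

Fix $k\ge0$ and let
\begin{equation}\label{eq:m}
m:=\max\{l:\dim\Poly{l}(F)\le N_k\}.
\end{equation}
Since $\dim\Poly{k+1}(F)/\dim\Poly{k}(F)=(k+d)/(k+1)\le d$, we have $m\ge k+1$.
If $d=2$, then $m=2k+1$.
We attach a space and a degree to each face:
\[
\begin{aligned}
X_F&:=\Poly{k}(F)^d,&m_F&:=k+1&&\text{on Stokes faces},\\
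X_F&:=\Poly{m}(F)\,n_F,&m_F&:=m&&\text{on Darcy and slip faces}.
\end{aligned}
\]
Thus $\dim X_F\le N_k$ on every face.
With $m_T:=\min_{F\in\FT}m_F$, the discrete spaces are
\[
\begin{aligned}
\Uh&:=\big\{\uv_h=((v_T)_{T\in\Th},(v_F)_{F\in\Fh}):v_T\in\Poly{m_T}(T)^d,\ v_F\in X_F\big\},\\
\UhD&:=\big\{\uv_h\in\Uh:v_F=0\text{ on boundary faces}\big\},\\
Q_h&:=\big\{q_h\in L^2_0(\Omega):(q_h)_{|T}\in\Poly{m_T-1}(T)\text{ for all }T\in\Th\big\}.
\end{aligned}
\]
We write $\uv_T$ for the components of $\uv_h$ on $T$ and its faces, and $v_h$ for the function equal to $v_T$ in each $T$.
The projector $\pi_h$ acts as $\pi_T^{m_T-1}$ in each $T$.

On a Darcy or slip face, $\Pi_F$ is the $L^2$-orthogonal projector from $L^2(F)^d$ onto $X_F$.
On a Stokes face, $\Pi_F$ is the orthogonal projector onto $X_F$ for the inner product
\begin{equation}\label{eq:inner}
(y,z)\mapsto\mu_F(y,z)_F+\nu_F(K_Fy_t,K_Fz_t)_F .
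\end{equation}
In all cases, testing with normal fields gives
\begin{equation}\label{eq:normal.moments}
((y-\Pi_Fy)\cdot n_F,q)_F=0\qquad\forall q\in\Poly{m_F-1}(F).
\end{equation}
The local interpolate of $v\in H^1(T)^d$ is $\IT v:=(\pi_T^{m_T}v,(\Pi_Fv)_{F\in\FT})$.
These patch together into $\Ih v\in\UhD$ if $v\in H^1_0(\Omega)^d$, or if $v$ is the velocity of a piecewise regular solution.

For $F\in\FT$, define the difference and the reconstructed trace
\[
\delta_{TF}\uv_T:=v_F-\Pi_Fv_T,\qquad
\gamma_{TF}\uv_T:=(v_T)_{|F}+\delta_{TF}\uv_T\in\Poly{m_F}(F)^d .
\]
Note that $\Pi_F\gamma_{TF}\uv_T=v_F$.
The energy norm is given by $\en{h}{\uv_h}^2:=\sum_{T\in\Th}\en{T}{\uv_T}^2$, with
\[
\en{T}{\uv_T}^2:=\mu_T\|\nabla v_T\|_T^2+\nu_T\|v_T\|_T^2+\frac{\kappa_T}{h_T}\sum_{F\in\FT}\|\delta_{TF}\uv_T\|_F^2 .
\]

\subsection{Viscous term}

The discrete gradient $G_T\uv_T\in\Poly{m_T-1}(T)^{d\times d}$ is defined by
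\begin{equation}\label{eq:G}
(G_T\uv_T,\tau)_T=(\nabla v_T,\tau)_T+\sum_{F\in\FT}(\delta_{TF}\uv_T,\tau n_{TF})_F
\qquad\forall\tau\in\Poly{m_T-1}(T)^{d\times d}.
\end{equation}
The local viscous form is
\[
a_{\mathrm S,T}(\uw_T,\uv_T):=(G_T\uw_T,G_T\uv_T)_T+h_T^{-1}\sum_{F\in\FT}(\delta_{TF}\uw_T,\delta_{TF}\uv_T)_F .
\]

\subsection{Darcy term}

The discrete divergence is $D_T\uv_T:=\operatorname{tr}G_T\uv_T$.
The Darcy potential $P_T\uv_T\in\Poly{m_T}(T)^d$ is defined by requiring that, for all $w\in\Poly{m_T}(T)^d$,
\begin{equation}\label{eq:P}
(P_T\uv_T,w)_T=(v_T,w)_T+\sum_{F\in\FT}\big((\delta_{TF}\uv_T)_n,\Lambda_Tw-\pi_T^{m_T-1}\Lambda_Tw\big)_F .
\end{equation}
In particular, $P_T\uv_T-v_T$ is orthogonal to polynomials of degree at most $m_T-2$.
Taking $w=\nabla q$, and using \eqref{eq:Lambda} and \eqref{eq:G} with $\tau=(\pi_T^{m_T-1}q)I$, we obtain
\begin{equation}\label{eq:P.ibp}
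(P_T\uv_T,\nabla q)_T=-(D_T\uv_T,q)_T+\sum_{F\in\FT}((\gamma_{TF}\uv_T)_n,q)_F\qquad\forall q\in\Poly{m_T+1}(T).
\end{equation}
The local Darcy form is
\[
a_{\mathrm D,T}(\uw_T,\uv_T):=(P_T\uw_T,P_T\uv_T)_T+h_T\sum_{F\in\FT}(\delta_{TF}\uw_T,\delta_{TF}\uv_T)_F .
\]

\subsection{Skew-symmetric face terms}

For $F\in\FT$ and $y,z\in\Poly{m_F}(F)^d$, set
\begin{equation}\label{eq:c}
c_{TF}(y,z):=
\begin{cases}
\nu_F\big[(y_n,K_Fz_t)_F-(z_n,K_Fy_t)_F\big]&\text{on Stokes faces},\\[2pt]
\mu_F\big[(y_t,\nabla_Fz_n)_F-(z_t,\nabla_Fy_n)_F\big]&\text{on Darcy faces},\\[2pt]
0&\text{on slip faces}.
\end{cases}
\end{equation}
We extend $c_{TF}$ to $L^2(F)^d$ by first applying $\pi_F^{m_F}$ to both arguments.
This form is skew-symmetric.
It depends on $T$ only through $n_{TF}$, so $c_{TF}=-c_{T'F}$ when $\TF=\{T,T'\}$.
The velocity form is $a_h(\uw_h,\uv_h):=\sum_{T\in\Th}a_T(\uw_T,\uv_T)$, where
\[
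a_T(\uw_T,\uv_T):=\mu_Ta_{\mathrm S,T}(\uw_T,\uv_T)+\nu_Ta_{\mathrm D,T}(\uw_T,\uv_T)+\sum_{F\in\FT}c_{TF}(\gamma_{TF}\uw_T,\gamma_{TF}\uv_T).
\]

\subsection{Coupling}

We set $b_h(\uv_h,q_h):=-\sum_{T\in\Th}(D_T\uv_T,q_h)_T$.
For $q\in\Poly{m_T-1}(T)$, \eqref{eq:G} and \eqref{eq:normal.moments} give $(D_T\uv_T,q)_T=-(v_T,\nabla q)_T+\sum_{F\in\FT}(v_F\cdot n_{TF},q)_F$.
Using \eqref{eq:normal.moments} once more, we get
\begin{equation}\label{eq:commute}
D_T\IT v=\pi_T^{m_T-1}\DIV v\qquad\forall v\in H^1(T)^d .
\end{equation}

\subsection{Forcing term}

Let $\uv_h\in\UhD$.
On a Stokes or Darcy face, set $\widehat v_F:=\gamma_{T'F}\uv_{T'}$ if $\TF=\{T_F,T'\}$, and $\widehat v_F:=0$ if $F\subset\partial\Omega$.
The jump
\[
j_F\uv_h:=\widehat v_F-\gamma_{T_FF}\uv_{T_F}
\]
belongs to $Z_F:=\{j\in\Poly{m_F}(F)^d:\Pi_Fj=0\}$.
For $F\in\FT$, let
\begin{equation}\label{eq:vhat}
\widehat v_{TF}:=
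\begin{cases}
\gamma_{TF}\uv_T+j_F\uv_h&\text{if $F\in\FTs$},\\
\gamma_{TF}\uv_T&\text{otherwise}.
\end{cases}
\end{equation}
Then $\widehat v_{TF}=\widehat v_F$ on Stokes and Darcy faces, and $\widehat v_{TF}\cdot n_F=v_F\cdot n_F$ on slip faces.

For $F\in\FTs$, $j\in Z_F$ and $w\in\Poly{m_T}(T)^d$, define
\begin{equation}\label{eq:ell}
\ell_F(j;w):=
\begin{cases}
(j_n,K_Fw_t)_F+\big(K_Fj_t,K_F[(\Ga w)n_{TF}]\big)_F&\text{on Stokes faces},\\[2pt]
-\mu_T\big(j,(\Ga L_T^{-1}w)n_{TF}\big)_F&\text{on Darcy faces}.
\end{cases}
\end{equation}
In the second case $\nu_T>0$, and $L_T^{-1}=\nu_T^{-1}\sum_{i\ge0}(\mu_T/\nu_T)^i\Delta^i$ is the inverse of $L_T$ on polynomials, for which the sum is finite.

Let $W_T$ be the space of fields in $H(\operatorname{div};T)$ that are polynomials of degree at most $m+2$ on each simplex of the submesh.
We define $R_T\uv_h$ as the field closest to $v_T$ in $L^2(T)^d$ among those $z\in W_T$ that satisfy
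\begin{equation}\label{eq:R}
\begin{gathered}
z\cdot n_{TF}=\widehat v_{TF}\cdot n_{TF}\quad\forall F\in\FT,\qquad\DIV z=D_T\uv_T,\\
(z,w)_T=(P_T\uv_T,w)_T+\sum_{F\in\FTs}\ell_F(j_F\uv_h;w)\qquad\forall w\in\Poly{m_T}(T)^d .
\end{gathered}
\end{equation}
Lemma~\ref{lem:R} shows that such fields exist, so $R_T$ is a well-defined linear map.
The field $R_h\uv_h$ equal to $R_T\uv_h$ in each $T$ belongs to $H(\operatorname{div};\Omega)$ and has zero normal trace on $\partial\Omega$.

\subsection{Discrete problem and main results}

The scheme is: find $(\uu_h,p_h)\in\UhD\times Q_h$ such that
\begin{equation}\label{eq:discrete}
\begin{aligned}
a_h(\uu_h,\uv_h)+b_h(\uv_h,p_h)&=(f,R_h\uv_h)_\Omega&&\forall\uv_h\in\UhD,\\
-b_h(\uu_h,q_h)&=(g,q_h)_\Omega&&\forall q_h\in Q_h .
\end{aligned}
\end{equation}

\begin{lemma}[Stability]\label{lem:stability}
The map $\en{h}{\cdot}$ is a norm on $\UhD$.
Let $\beta:=(\overline\mu+\overline\nu)^{-1/2}$.
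For all $\uw_h,\uv_h\in\UhD$ and $q_h\in Q_h$,
\begin{gather}
a_h(\uv_h,\uv_h)\simeq\en{h}{\uv_h}^2,\qquad
|a_h(\uw_h,\uv_h)|\lesssim\en{h}{\uw_h}\en{h}{\uv_h},\label{eq:coercive}\\
\beta\|q_h\|_\Omega\lesssim\sup_{\uv_h\in\UhD\setminus\{0\}}\frac{b_h(\uv_h,q_h)}{\en{h}{\uv_h}} .\label{eq:infsup}
\end{gather}
In particular, \eqref{eq:discrete} has a unique solution.
\end{lemma}
\begin{proof}See Section~\ref{sec:stability}.\end{proof}

\begin{theorem}[Error estimate]\label{thm:error}
Let $(u,p)$ be a piecewise regular solution, and let $(\uu_h,p_h)$ solve \eqref{eq:discrete}.
For each $T\in\Th$, let $r_T\in\{0,\dots,m_T-1\}$ and $s_T\in\{0,\dots,m_T\}$ be such that $\mu_Tu\in H^{r_T+2}(T)^d$ and $u\in H^{s_T+1}(T)^d$.
Then
\begin{multline}\label{eq:error}
\en{h}{\uu_h-\Ih u}^2
+\sum_{T\in\Th}\Big(\mu_T|u-u_T|_{1,T}^2+\nu_T\|u-u_T\|_T^2\Big)
+\beta^2\|p_h-\pi_hp\|_\Omega^2\\
\lesssim
\sum_{T\in\Th}\mu_T\min(1,\Cf^{-1})\,h_T^{2(r_T+1)}|u|_{r_T+2,T}^2
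+\sum_{T\in\Th,\ \Cf\ge1}\nu_T\,h_T^{2(s_T+1)}|u|_{s_T+1,T}^2 .
\end{multline}
In particular, if $u\in H^{m_T+1}(T)^d$ for all $T$, the left-hand side is
\begin{equation}\label{eq:error.smooth}
\lesssim\sum_{T\in\Th}\big(\mu_Th_T^{2m_T}+\nu_Th_T^{2(m_T+1)}\big)|u|_{m_T+1,T}^2 .
\end{equation}
Here $m_T\ge k+1$ for every element, and $m_T=m$ if $T$ has no Stokes face.
\end{theorem}
\begin{proof}See Section~\ref{sec:proof.error}.\end{proof}

\begin{theorem}[$L^2$-error estimate]\label{thm:L2}
Assume in addition that $\mu$ and $\nu$ are constant.
The following bounds hold whenever their right-hand sides are finite.
\begin{enumerate}
\item[(i)] If $\Omega$ is convex and $r\in\{0,\dots,k\}$, then $\|u-u_h\|_\Omega\lesssim h^{r+2}|u|_{r+2,\Th}$, whatever the values of $\mu$ and $\nu$.
\item[(ii)] If $\Cf\ge1$ for all $T\in\Th$, then $\|u-u_h\|_\Omega\lesssim h^{m+1}|u|_{m+1,\Th}$.
\end{enumerate}
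\end{theorem}
\begin{proof}See Section~\ref{sec:proof.L2}.\end{proof}

\begin{remark}[Comparison with the estimate of Di Pietro and Droniou]
For $r\le k$, \cite[Theorem~8]{DD} bounds the squared error of the scheme of that paper, up to a constant, by $4\beta^{-4}+8\beta^{-2}+1$ times
\[
\sum_{T\in\Th}h_T^{2(r+1)}\Big[\mu_T\min(1,\Cf^{-1})|u|_{r+2,T}^2+\nu_T\min(1,\Cf)|u|_{r+1,T}^2+\mathfrak p_T\Big].
\]
Here $\mathfrak p_T=\mu_T^{-1}|p|_{r+1,T}^2$ if $\Cf<1$, and $\mathfrak p_T=\nu_T^{-1}|p|_{r+2,T}^2$ otherwise.
With $r_T=s_T=r$, \eqref{eq:error} implies this bound for the scheme \eqref{eq:discrete}, without the terms $\mathfrak p_T$.
The gain in order comes from the new range $k<s_T\le m_T$.
It is out of reach of the Darcy potential of \cite{DD}, which has degree $k$.
\end{remark}

\begin{remark}[Static condensation]
The form $a_T$ involves only the unknowns of $T$ and of its faces.
The submesh and the jumps enter only the right-hand side.
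Suppose that the face components of $\uv_T$ vanish.
Then $a_T(\uv_T,\uv_T)=0$ forces $v_T$ to be a constant orthogonal to all the normals of $T$, hence zero; and $-(D_T\uv_T,q)_T=(v_T,\nabla q)_T$ for $q\in\Poly{m_T-1}(T)$.
So the local saddle-point problem is invertible, and $u_T$ and the zero-mean part of the pressure can be eliminated element by element.
There remain one pressure per element and at most $N_k$ unknowns per internal face, with the stencil of \cite{DD}.
\end{remark}

\section{Orders of convergence and number of unknowns}\label{sec:orders}

Table~\ref{tab:orders} lists the orders given by Theorem~\ref{thm:L2}.
For $d=3$, \eqref{eq:m} gives $m/k\to\sqrt3$ as $k\to\infty$.
For fixed $\mu>0$, the Darcy-dominated regime is the range $h_T\ge(\mu/\nu)^{1/2}$.

\begin{table}[ht]\centering
\begin{tabular}{lccccc}
\toprule
Degree $k$&0&1&2&3&4\\
\midrule
Scheme of \cite{DD}, Darcy-dominated regime&1&2&3&4&5\\
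Scheme \eqref{eq:discrete}, uniformly in all regimes&2&3&4&5&6\\
Scheme \eqref{eq:discrete}, Darcy-dominated regime, $d=2$&2&4&6&8&10\\
Scheme \eqref{eq:discrete}, Darcy-dominated regime, $d=3$&2&3&5&7&9\\
\bottomrule
\end{tabular}
\caption{Proved orders for the velocity in $L^2$, with at most $N_k$ unknowns per face.}\label{tab:orders}
\end{table}

\begin{remark}[Keeping the usual face unknowns]
The only property of the coefficients that the proofs use on a Stokes face is that $\mu>0$ in the adjacent elements.
If $\mu>0$, one may therefore declare all faces to be Stokes faces.
Theorem~\ref{thm:error}, with $m_T=k+1$, and Theorem~\ref{thm:L2}(i) remain valid.
When $d=2$, the primitive of the Legendre polynomial of degree $k+1$ is orthogonal to that polynomial, so $K_F=K_F\pi_F^k$ and $\Pi_F=\pi_F^k$.
Order $k+2$ is then obtained with exactly the face unknowns of \cite{DD}.
\end{remark}

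\begin{remark}[Unresolved boundary layers]
Definition~\ref{def:solution} imposes no tangential condition on boundary Darcy faces.
Let $\mu,\nu>0$ be constant with $\Cf\ge1$ for all $T$.
Let $(u^0,p^0)$ solve the Darcy problem with the same $\nu$, $f$ and $g$, and assume $u^0\in H^{m+1}(\Omega)^d$.
This pair is a piecewise regular solution for the load $f-\mu\Delta u^0$, so Theorem~\ref{thm:L2}(ii) applies to it.
By \eqref{eq:coercive} and \eqref{eq:R.energy} below, adding $\varphi$ to the load changes $u_h$ by $\lesssim\nu^{-1}\|\varphi\|_\Omega$ in $L^2$.
Hence
\[
\|u^0-u_h\|_\Omega\lesssim h^{m+1}|u^0|_{m+1,\Omega}+\frac\mu\nu\|\Delta u^0\|_\Omega .
\]
No norm of the boundary layer appears in this bound.
\end{remark}

The degrees $k+1$ and $m$ cannot be raised for schemes whose face unknowns and fluxes reproduce, face by face, the power of the traction on polynomial solutions.

\begin{proposition}[Lower bound on the number of face unknowns]\label{prop:count}
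Let $F$ be a face, let $l\ge1$, and let $\mu,\nu$ be constant.
Let $\mathcal S$ be the space of polynomial solutions $(w,q)$ of \eqref{eq:strong} with $f=0$, $g=0$ and $\deg w\le l$.
Assume that two linear maps $\Pi,\Phi:\mathcal S\to\Real^N$ satisfy
\begin{equation}\label{eq:power}
\Phi(w,q)\cdot\Pi(w,q)=(\mu(\nabla w)n_F-qn_F,w)_F\qquad\forall(w,q)\in\mathcal S .
\end{equation}
Then $N\ge\dim\Poly{l}(F)$ if $\mu=0$, and $N\ge d\dim\Poly{l-1}(F)$ if $\nu=0$.
\end{proposition}

\begin{proof}
The map $\Pi$ is injective on any subspace on which the right-hand side of \eqref{eq:power} is positive definite.
We exhibit such subspaces, taking $n_F$ as the normal.
Expanding in powers of the normal coordinate shows the following: given polynomial data for $\psi_{|F}$, $(\partial_n\psi)_{|F}$ and $\Delta\psi$, of degrees at most $i$, $i-1$ and $i-2$, there is a unique polynomial $\psi$ with these data, and $\deg\psi\le i$.

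Let $\mu=0$ and $a\in\Poly{l}(F)$.
Take $\psi$ harmonic with $\psi=\partial_n\psi=a$ on $F$.
Then $(\nabla\psi,-\nu\psi)\in\mathcal S$, and the right-hand side of \eqref{eq:power} is $\nu\|a\|_F^2$.

Let $\nu=0$ and, by scaling, $\mu=1$.
For $a\in\Poly{l-1}(F)^d$, set $\alpha:=\nabla_F{\cdot}a_t$.
Take $q$ harmonic with $q=-\alpha-a_n$ and $\partial_nq=\Delta_Fa_n-\alpha$ on $F$.
Then take $w$ with $\Delta w=\nabla q$, and with $w=a$ and $\partial_nw=a_t-\alpha n_F$ on $F$.
We have $\deg q\le l-1$ and $\deg w\le l$.
The polynomial $\DIV w$ is harmonic and has zero Cauchy data on $F$, so it vanishes.
Thus $(w,q)\in\mathcal S$, and the right-hand side of \eqref{eq:power} is $\|a\|_F^2$.
\end{proof}

With $N=N_k$, this gives $l\le m$ for Darcy flow and $l\le k+1$ for Stokes flow.
The scheme \eqref{eq:discrete} attains both values: take for $\Pi$ and $\Phi$ the coordinates, in an orthonormal basis of $X_F$, of the projections of the velocity and of the traction.
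We claim no optimality outside the class defined by \eqref{eq:power}.

\section{Analysis}\label{sec:analysis}

\subsection{Face identities and reconstruction}

\begin{lemma}[Bounds on faces]\label{lem:face.bounds}
For every face and all $y,z\in L^2(F)^d$, we have $\|\Pi_Fy\|_F\lesssim\|y\|_F$.
If $F\in\FT$ is a Stokes or Darcy face, then
\begin{equation}\label{eq:c.bound}
|c_{TF}(y,z)|\lesssim\nu_Fh_F\|y\|_F\|z\|_F,\qquad\nu_Fh_F\lesssim\kappa_Th_T^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound needs a proof only on Stokes faces.
By \eqref{eq:K}, the tangent field $y^*:=\nabla_FK_Fy_t\in X_F$ satisfies $K_Fy^*=K_Fy_t$ and $\|y^*\|_F\lesssim\|y\|_F$.
Since $\Pi_Fy$ is the best approximation of $y$ for the product \eqref{eq:inner}, we get $\mu_F\|y-\Pi_Fy\|_F^2\le\mu_F\|y-y^*\|_F^2$, and the bound follows.

The bound on $c_{TF}$ follows from \eqref{eq:K} on Stokes faces.
On Darcy faces it follows from an inverse inequality and $\mu_F\le\nu_Fh_{T_F}^2$.
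Finally, $\nu_Fh_F^2\le\kappa_F\le\kappa_T$.
\end{proof}

The next lemma is the core of the argument.
It shows that a jump invisible to the face unknowns is exactly compensated by the correction $\ell_F$ of the test function.

\begin{lemma}[Face identities]\label{lem:face}
Let $T\in\Th$, $F\in\FTs$ and $j\in Z_F$.
For all $w\in\Poly{m_T}(T)^d$ and $q\in\Poly{m_T+1}(T)$,
\begin{gather}
\ell_F(j;\nabla q)=(j_n,q)_F,\label{eq:ell.grad}\\
\ell_F(j;L_Tw)+\mu_T(\partial_nw,j)_F+c_{TF}(w,j)=0,\label{eq:ell.key}\\
|\ell_F(j;w)|\lesssim h_T^{1/2}\|j\|_F\|w\|_T.\label{eq:ell.bound}
\end{gather}
\end{lemma}

\begin{proof}
Since $T=T_F$, we have $\mu_F=\mu_T$ and $\nu_F=\nu_T$.

\emph{Stokes faces.}
Here $m_T=k+1$.
The condition $j\in Z_F$ implies that $j_n\in\Poly{k+1}(F)$ is orthogonal to $\Poly{k}(F)$, and that
\begin{equation}\label{eq:j.orth}
\mu_T(j_t,y)_F+\nu_T(K_Fj_t,K_Fy)_F=0\qquad\text{for all tangent $y\in\Poly{k}(F)^d$}.
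\end{equation}
As $\Ga\nabla q=0$, \eqref{eq:K} gives $\ell_F(j;\nabla q)=(j_n,(\pi_F^{k+1}-\pi_F^k)q)_F=(j_n,q)_F$.
This is \eqref{eq:ell.grad}.

Next, $\Delta w$ has degree at most $k-1$, so $\ell_F(j;\Delta w)=0$.
By \eqref{eq:vorticity},
\[
\ell_F(j;L_Tw)=\nu_T(j_n,K_Fw_t)_F+\nu_T(K_Fj_t,K_F\partial_nw_t)_F-\nu_T(K_Fj_t,K_F\nabla_Fw_n)_F .
\]
By \eqref{eq:j.orth}, the second term is $-\mu_T(j_t,\partial_nw_t)_F$.
This equals $-\mu_T(j,\partial_nw)_F$, because $\partial_nw_n\in\Poly{k}(F)$ is orthogonal to $j_n$.
By \eqref{eq:K}, and since $K_Fj_t$ is in the range of the orthogonal projector $\pi_F^{k+1}-\pi_F^k$, we have $(K_Fj_t,K_F\nabla_Fw_n)_F=(K_Fj_t,w_n)_F$.
The first and third terms therefore add up to $-c_{TF}(w,j)$, which proves \eqref{eq:ell.key}.

Finally, $|\ell_F(j;w)|\lesssim\|j\|_F(h_F\|w\|_F+h_F^2\|\nabla w\|_F)$ by \eqref{eq:K}, and \eqref{eq:ell.bound} follows.

\emph{Darcy faces.}
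Here $j_n=0$.
The operator $L_T^{-1}$ maps gradients to gradients, so both sides of \eqref{eq:ell.grad} vanish.
By \eqref{eq:vorticity}, the three terms in \eqref{eq:ell.key} are
\[
-\mu_T(j,\partial_nw_t-\nabla_Fw_n)_F,\qquad\mu_T(j,\partial_nw_t)_F,\qquad-\mu_T(j,\nabla_Fw_n)_F,
\]
and their sum is zero.
Since $\mu_T\le\nu_Th_T^2$, inverse inequalities give $\|L_T^{-1}w\|_T\lesssim\nu_T^{-1}\|w\|_T$.
Hence $|\ell_F(j;w)|\lesssim\mu_T\nu_T^{-1}h_T^{-3/2}\|j\|_F\|w\|_T$, which implies \eqref{eq:ell.bound}.
\end{proof}

Definitions \eqref{eq:G} and \eqref{eq:P}, with \eqref{eq:Lambda} and discrete trace inequalities, give
\begin{equation}\label{eq:GP}
\|G_T\uv_T-\nabla v_T\|_T^2+h_T^{-2}\|P_T\uv_T-v_T\|_T^2\lesssim h_T^{-1}\sum_{F\in\FT}\|\delta_{TF}\uv_T\|_F^2 .
\end{equation}
For $\uv_h\in\UhD$, set
\[
J_T(\uv_h)^2:=h_T^{-1}\sum_{F\in\FT}\|\delta_{TF}\uv_T\|_F^2+h_T^{-1}\sum_{F\in\FTs}\|j_F\uv_h\|_F^2 .
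\]

\begin{lemma}[Reconstruction]\label{lem:R}
For all $\uv_h\in\UhD$ and $T\in\Th$, the conditions \eqref{eq:R} can be satisfied in $W_T$, and
\begin{equation}\label{eq:R.bound}
h_T^{-1}\|R_T\uv_h-v_T\|_T+h_T^{-1/2}\sum_{F\in\FT}\|\widehat v_{TF}-v_T\|_F\lesssim J_T(\uv_h).
\end{equation}
\end{lemma}

\begin{proof}
The bound on the face terms is immediate from \eqref{eq:vhat}.
Write $J:=J_T(\uv_h)$, $\phi:=D_T\uv_T-\DIV v_T$ and $\psi_F:=(\widehat v_{TF}-v_T)_n\in\Poly{m}(F)$.
Define on $\Poly{m_T}(T)^d$ the linear form
\[
\lambda(w):=(P_T\uv_T-v_T,w)_T+\sum_{F\in\FTs}\ell_F(j_F\uv_h;w).
\]
By \eqref{eq:GP} and \eqref{eq:ell.bound}, $\|\phi\|_T+h_T^{-1/2}\|\psi_F\|_F\lesssim J$ and $|\lambda(w)|\lesssim h_TJ\|w\|_T$.
By \eqref{eq:P.ibp} and \eqref{eq:ell.grad},
\begin{equation}\label{eq:compat}
\lambda(\nabla q)=-(\phi,q)_T+\sum_{F\in\FT}(\psi_F,q)_F\qquad\forall q\in\Poly{m_T+1}(T).
\end{equation}

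\emph{Normal traces and divergence.}
Two simplices of $T$ are called adjacent if they share a facet.
The resulting graph is connected; choose a spanning tree.
Prescribe the normal trace $\psi_F$ on $\partial T$, and zero on the internal facets outside the tree.
Going from the leaves to the root, prescribe constant normal traces on the facets of the tree so that the outflow from each simplex $S$ equals $\int_S\phi$.
At the root this equality holds automatically, by \eqref{eq:compat} with $q=1$.

On each simplex there is a Raviart--Thomas--N\'ed\'elec field of index $m$ with these normal traces and divergence $\phi$.
Indeed, its normal traces are arbitrary polynomials of degree $m$, and the divergence maps the fields with zero normal trace onto the polynomials of degree $m$ with zero mean \cite[Chapter~2]{BBF}.
Use a fixed right inverse on the reference simplex and the Piola map.
As the number of simplices is $\lesssim1$, this yields $z_0\in W_T$ with
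\[
z_0\cdot n_{TF}=\psi_F,\qquad\DIV z_0=\phi,\qquad\|z_0\|_T\lesssim h_TJ .
\]

\emph{Moments.}
By \eqref{eq:compat}, the form $\lambda_0(w):=\lambda(w)-(z_0,w)_T$ vanishes on $\nabla\Poly{m_T+1}(T)$, which is the kernel of $\Ga$ in $\Poly{m_T}(T)^d$.
Fix a simplex $S\subset T$ of the submesh, and let $b$ be the product of its barycentric coordinates, extended by zero.
There is a ball in $S$ of radius $\simeq h_T$ on which $b\simeq1$.
Equivalence of norms on this ball, in the quotient by gradients, gives
\[
|\lambda_0(w)|\lesssim h_TJ\inf_{q\in\Poly{m_T+1}(T)}\|w-\nabla q\|_T\lesssim h_T^2J\,\|b^{1/2}\Ga w\|_S .
\]
By the Riesz theorem, there is $w_0\in\Poly{m_T}(T)^d$ with $\frac12(b\,\Ga w_0,\Ga w)_S=\lambda_0(w)$ for all $w$, and $\|b^{1/2}\Ga w_0\|_S\lesssim h_T^2J$.
The matrix field $b\,\Ga w_0$ is skew-symmetric, belongs to $H^1(\Real^d)^{d\times d}$, and is supported in $\overline S$.
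So $z_1:=-\DIV(b\,\Ga w_0)$, with the divergence taken by rows, is divergence-free in $\Real^d$ and has zero normal trace on $\partial S$.
Its degree is at most $m_T+d-1\le m+2$.
Integrating by parts gives $(z_1,w)_T=\lambda_0(w)$, and an inverse inequality gives $\|z_1\|_T\lesssim h_TJ$.

The field $v_T+z_0+z_1\in W_T$ satisfies \eqref{eq:R}.
The bound \eqref{eq:R.bound} follows from the minimality of $R_T\uv_h$.
\end{proof}

\subsection{Stability}\label{sec:stability}

By \eqref{eq:approx}, $\|v_T-\pi_T^0v_T\|_T\lesssim\min(h_T\|\nabla v_T\|_T,\|v_T\|_T)$.
Therefore
\begin{equation}\label{eq:osc}
\kappa_Th_T^{-2}\|v_T-\pi_T^0v_T\|_T^2\lesssim\en{T}{\uv_T}^2 .
\end{equation}

\begin{lemma}[Control of jumps and traces]\label{lem:jumps}
For all $\uv_h\in\UhD$,
\begin{equation}\label{eq:jumps}
\sum_{T\in\Th}\kappa_TJ_T(\uv_h)^2
+\sum_{T\in\Th}\ \sum_{\substack{F\in\FT\\\text{not slip}}}\nu_Fh_F\big(\|\gamma_{TF}\uv_T\|_F^2+\|\widehat v_F\|_F^2\big)\lesssim\en{h}{\uv_h}^2 .
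\end{equation}
\end{lemma}

\begin{proof}
Let $F\in\FT$ be a Stokes or Darcy face.
We claim that
\[
\kappa_Th_T^{-1}\|v_T-\Pi_Fv_T\|_F^2\lesssim\en{T}{\uv_T}^2 .
\]
On a Stokes face, $\Pi_F$ is bounded and preserves constants, so the claim follows from \eqref{eq:osc}.
On a Darcy face, it follows from $\kappa_T\le2\nu_Th_T^2$.
Now
\[
j_F\uv_h=(v_{T'}-\Pi_Fv_{T'})-(v_{T_F}-\Pi_Fv_{T_F}),
\]
where the first term is absent on the boundary.
Since $\kappa_F\le\kappa_{T'}$, the claim bounds the first sum in \eqref{eq:jumps}.

Each of $\gamma_{TF}\uv_T$ and $\widehat v_F$ equals either $v_{T_F}+\delta_{T_FF}\uv_{T_F}$, or this field plus $j_F\uv_h$.
The corresponding term of the second sum is thus $\lesssim\nu_F\|v_{T_F}\|_{T_F}^2+\kappa_FJ_{T_F}(\uv_h)^2$.
Summing concludes the proof.
\end{proof}

Combining \eqref{eq:R.bound}, \eqref{eq:jumps} and $\nu_Th_T^2\le\kappa_T$ gives
\begin{equation}\label{eq:R.energy}
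\sum_{T\in\Th}\nu_T\|R_T\uv_h\|_T^2\lesssim\en{h}{\uv_h}^2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Assume $\en{h}{\uv_h}=0$.
Each $v_T$ is then constant, and is zero if $\mu_T=0$.
By \eqref{eq:jumps}, all differences and jumps vanish.
So $v_h$ is continuous across internal Stokes and Darcy faces, and $v_h\cdot n_F=0$ on slip and boundary faces.
Let $\xi$ be a value of $v_h$, and $\omega$ the interior of the union of the closed elements where $v_T=\xi$.
Then $\xi\cdot n=0$ on $\partial\omega$, so $|\xi|^2|\omega|=\int_{\partial\omega}(\xi\cdot x)(\xi\cdot n)=0$.
Hence $v_h=0$, and $v_F=\Pi_Fv_T=0$.

By \eqref{eq:GP}, $\mu_Ta_{\mathrm S,T}(\uv_T,\uv_T)+\nu_Ta_{\mathrm D,T}(\uv_T,\uv_T)\simeq\en{T}{\uv_T}^2$.
The terms $c_{TF}$ vanish on the diagonal, which gives the first part of \eqref{eq:coercive}.
The second part follows from the Cauchy--Schwarz inequality, \eqref{eq:c.bound} and \eqref{eq:jumps}.

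Given $q_h\in Q_h$, there is $v\in H_0^1(\Omega)^d$ with $\DIV v=-q_h$ and $\|v\|_{H^1(\Omega)^d}\lesssim\|q_h\|_\Omega$ \cite[Chapter~I, Corollary~2.4]{GR}.
By \eqref{eq:commute}, $b_h(\Ih v,q_h)=\|q_h\|_\Omega^2$.
Since $\delta_{TF}\IT v=\Pi_F(v-\pi_T^{m_T}v)$, Lemma~\ref{lem:face.bounds} and \eqref{eq:approx} give $\en{T}{\IT v}^2\lesssim\kappa_T|v|_{1,T}^2+\nu_T\|v\|_T^2$.
As $h_T\le1$, we get $\beta\en{h}{\Ih v}\lesssim\|q_h\|_\Omega$, and \eqref{eq:infsup} follows.

For zero data, \eqref{eq:coercive} gives $\uu_h=0$, and \eqref{eq:infsup} then gives $p_h=0$.
The square system \eqref{eq:discrete} is therefore invertible.
\end{proof}

\subsection{Convergence}

\subsubsection{Polynomial consistency}

For $\uv_h\in\UhD$, and $w\in H^1(T)^d$ with $\mu_Tw\in H^2(T)^d$, set
\[
B_T(w;\uv_h):=(L_Tw,R_T\uv_h)_T+\sum_{F\in\FT}\big[\mu_T(\partial_nw,\widehat v_{TF})_F+c_{TF}(w,\widehat v_{TF})\big].
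\]

\begin{lemma}[Polynomial consistency]\label{lem:poly}
If $w\in\Poly{m_T}(T)^d$, then $B_T(w;\uv_h)=a_T(\IT w,\uv_T)$.
\end{lemma}

\begin{proof}
We have $\delta_{TF}\IT w=0$, so $G_T\IT w=\nabla w$, $P_T\IT w=w$ and $\gamma_{TF}\IT w=w_{|F}$.
Take $\tau=\nabla w$ in \eqref{eq:G} and integrate by parts.
Since $(\Delta w,v_T)_T=(\Delta w,P_T\uv_T)_T$, we obtain
\[
a_T(\IT w,\uv_T)=(L_Tw,P_T\uv_T)_T+\sum_{F\in\FT}\big[\mu_T(\partial_nw,\gamma_{TF}\uv_T)_F+c_{TF}(w,\gamma_{TF}\uv_T)\big].
\]
By \eqref{eq:vhat} and \eqref{eq:R}, the difference $B_T(w;\uv_h)-a_T(\IT w,\uv_T)$ is the sum over $F\in\FTs$ of the left-hand side of \eqref{eq:ell.key} with $j=j_F\uv_h$.
It is therefore zero.
\end{proof}

\subsubsection{Consistency error}

Let $(u,p)$ be a piecewise regular solution with load $f$.
Its consistency error is
\[
\Err(u,p;\uv_h):=(f,R_h\uv_h)_\Omega-a_h(\Ih u,\uv_h)-b_h(\uv_h,\pi_hp).
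\]
With $\eta_T:=u_{|T}-\pi_T^{m_T}u$, set $\App(u)^2:=\sum_{T\in\Th}\App_T(u)^2$, where
\[
\App_T(u)^2:=\kappa_T\big(h_T^{-2}\|\eta_T\|_T^2+|\eta_T|_{1,T}^2\big)+\frac{\mu_T^2}{\kappa_T}h_T^2|\eta_T|_{2,T}^2 .
\]

\begin{lemma}[Consistency]\label{lem:consistency}
For all $\uv_h\in\UhD$,
\begin{equation}\label{eq:representation}
\Err(u,p;\uv_h)=\sum_{T\in\Th}\big[B_T(\eta_T;\uv_h)-a_T(\IT\eta_T,\uv_T)\big],
\end{equation}
and $|\Err(u,p;\uv_h)|\lesssim\App(u)\en{h}{\uv_h}$.
\end{lemma}

\begin{proof}
In each element, $f=L_Tu+\nabla p$.
Integrating the pressure term by parts and using \eqref{eq:R},
\[
(f,R_h\uv_h)_\Omega-b_h(\uv_h,\pi_hp)=\sum_{T\in\Th}\Big[(L_Tu,R_T\uv_h)_T+\sum_{F\in\FT}(p\,n_{TF},\widehat v_{TF})_F\Big].
\]
We claim that, for each face $F$, with traces taken from $T$,
\[
\sum_{T\in\TF}\big[(\mu_T\partial_nu-p\,n_{TF},\widehat v_{TF})_F+c_{TF}(u,\widehat v_{TF})\big]=0 .
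\]
On an internal Stokes or Darcy face, $u$ and $\widehat v_F$ are single-valued, while the traction and $c_{TF}$ change sign with the normal.
On a boundary Stokes or Darcy face, $\widehat v_F=0$.
On a slip face, $c_{TF}=0$, and the traction is normal to $F$, as is seen from the side where $\mu$ vanishes.
There $\widehat v_{TF}\cdot n_F=v_F\cdot n_F$ is single-valued, and zero on $\partial\Omega$.
This proves the claim.
Adding these identities, we obtain
\[
(f,R_h\uv_h)_\Omega-b_h(\uv_h,\pi_hp)=\sum_{T\in\Th}B_T(u;\uv_h).
\]
Lemma~\ref{lem:poly} with $w=\pi_T^{m_T}u$ now gives \eqref{eq:representation}.

We turn to the bound.
The trace inequality in \eqref{eq:approx} and $\mu_T\le\kappa_T$ give
\begin{equation}\label{eq:eta.traces}
\kappa_Th_T^{-1}\|\eta_T\|_F^2+\mu_T^2\kappa_T^{-1}h_T\|\partial_n\eta_T\|_F^2\lesssim\App_T(u)^2\qquad\forall F\in\FT .
\end{equation}
The element component of $\IT\eta_T$ is zero, so $\delta_{TF}\IT\eta_T=\gamma_{TF}\IT\eta_T=\Pi_F\eta_T$.
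Hence $\en{T}{\IT\eta_T}\lesssim\App_T(u)$, and the symmetric part of $a_T(\IT\eta_T,\uv_T)$ is $\lesssim\App_T(u)\en{T}{\uv_T}$ in absolute value.

On a Stokes or Darcy face, Lemma~\ref{lem:face.bounds} and \eqref{eq:eta.traces} give
\[
|c_{TF}(\eta_T,\widehat v_F)|+|c_{TF}(\Pi_F\eta_T,\gamma_{TF}\uv_T)|
\lesssim\App_T(u)\,(\nu_Fh_F)^{1/2}\big(\|\widehat v_F\|_F+\|\gamma_{TF}\uv_T\|_F\big).
\]
The friction term of $B_T$ satisfies $\nu_T|(\eta_T,R_T\uv_h)_T|\le\App_T(u)\,\nu_T^{1/2}\|R_T\uv_h\|_T$.

By the divergence theorem, the viscous terms of $B_T$ do not change if the constant $\xi:=\pi_T^0v_T$ is subtracted from both $R_T\uv_h$ and $\widehat v_{TF}$.
Thus, by \eqref{eq:eta.traces}, \eqref{eq:R.bound} and \eqref{eq:osc}, their absolute value is
\begin{align*}
&\mu_T\Big|-(\Delta\eta_T,R_T\uv_h-\xi)_T+\sum_{F\in\FT}(\partial_n\eta_T,\widehat v_{TF}-\xi)_F\Big|\\
&\qquad\lesssim\App_T(u)\,\kappa_T^{1/2}\Big(h_T^{-1}\|R_T\uv_h-\xi\|_T+h_T^{-1/2}\sum_{F\in\FT}\|\widehat v_{TF}-\xi\|_F\Big)\\
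&\qquad\lesssim\App_T(u)\big(\kappa_T^{1/2}J_T(\uv_h)+\en{T}{\uv_T}\big).
\end{align*}
We sum over $T$ and conclude with the Cauchy--Schwarz inequality, \eqref{eq:jumps} and \eqref{eq:R.energy}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:error}}\label{sec:proof.error}

Let $\ue_h:=\uu_h-\Ih u\in\UhD$.
By \eqref{eq:discrete} and \eqref{eq:commute}, for all $\uv_h\in\UhD$ and $q_h\in Q_h$,
\begin{equation}\label{eq:error.equation}
a_h(\ue_h,\uv_h)+b_h(\uv_h,p_h-\pi_hp)=\Err(u,p;\uv_h),\qquad b_h(\ue_h,q_h)=0 .
\end{equation}
Take $\uv_h=\ue_h$ and $q_h=p_h-\pi_hp$.
Lemmas~\ref{lem:stability} and~\ref{lem:consistency} give
\begin{equation}\label{eq:e}
\en{h}{\ue_h}\lesssim\App(u).
\end{equation}
Then \eqref{eq:infsup}, \eqref{eq:error.equation} and the continuity of $a_h$ give $\beta\|p_h-\pi_hp\|_\Omega\lesssim\App(u)$.
Since $u-u_T=\eta_T-e_T$, the left-hand side of \eqref{eq:error} is $\lesssim\App(u)^2$.

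It remains to bound $\App_T(u)^2$ by means of \eqref{eq:approx}.
As $\mu_T^2/\kappa_T\le\mu_T\min(1,\Cf^{-1})$, its second term is
\[
\lesssim\mu_T\min(1,\Cf^{-1})\,h_T^{2(r_T+1)}|u|_{r_T+2,T}^2 .
\]
If $\Cf<1$, then $\kappa_T\le2\mu_T$, and the first term obeys the same bound.
If $\Cf\ge1$, then $\kappa_T\le2\nu_Th_T^2$, and the first term is $\lesssim\nu_Th_T^{2(s_T+1)}|u|_{s_T+1,T}^2$.
This proves \eqref{eq:error}.
The choice $r_T+1=s_T=m_T$ gives \eqref{eq:error.smooth}.\qed

\subsubsection{Proof of Theorem~\ref{thm:L2}}\label{sec:proof.L2}

Under the assumption of (ii), $m_T=m$ and $\mu\le\nu h_T^2$ for all $T$.
Dividing \eqref{eq:error.smooth} by $\nu$ gives the result.
If $\mu\le\nu h^2$, then (i) follows in the same way from \eqref{eq:error} with $r_T=r$ and $s_T=r+1$.

Assume now that $\nu h^2<\mu$.
The discrete velocity does not change when $\mu$, $\nu$ and $f$ are multiplied by a common factor, so we may take $\mu=1$.
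All faces are Stokes faces, $m_T=k+1$, $\kappa_T\simeq1$, and $\App(u)\lesssim h^{r+1}|u|_{r+2,\Th}$.
Let $\varphi:=R_h\ue_h$.
By \eqref{eq:R.bound}, \eqref{eq:jumps} and \eqref{eq:e}, $\|u-u_h\|_\Omega\lesssim\|\varphi\|_\Omega+h\App(u)$.
It thus suffices to prove that $\|\varphi\|_\Omega\lesssim h\App(u)$.

\emph{Dual problem.}
Let $(z,q)\in H^1_0(\Omega)^d\times L^2_0(\Omega)$ solve \eqref{eq:strong} with data $(\varphi,0)$.
Testing with $z$ gives $\nu\|z\|_\Omega\le\|\varphi\|_\Omega$ and $\nu^{1/2}|z|_{1,\Omega}\le\|\varphi\|_\Omega$.
On a convex polytope, the incompressible Stokes problem with no-slip conditions maps $L^2$ loads boundedly to velocities in $H^2$ and pressures in $H^1$ \cite{KO,Dauge}.
Applied to the load $\varphi-\nu z$, this shows that $(z,q)$ is piecewise regular and that $|z|_{2,\Omega}\lesssim\|\varphi\|_\Omega$.

Let $\uv_h:=\Ih z$.
Let $M_T$ be the sum of $\|z\|_{T'}+h_{T'}|z|_{1,T'}$ over $T'=T$ and the elements sharing a face with $T$.
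By \eqref{eq:approx}, \eqref{eq:GP} and the boundedness of $\Pi_F$, for all $F\in\FT$,
\begin{gather}
\|\delta_{TF}\uv_T\|_F+\|\gamma_{TF}\uv_T-z\|_F\lesssim h_T^{3/2}|z|_{2,T},\label{eq:dual.1}\\
\|P_T\uv_T\|_T+h_T^{1/2}\big(\|z\|_F+\|\gamma_{TF}\uv_T\|_F+\|\widehat v_F\|_F\big)+h_T^{3/2}\|\partial_nv_T\|_F\lesssim M_T .\label{eq:dual.2}
\end{gather}
Since $z$ is single-valued and vanishes on $\partial\Omega$, \eqref{eq:dual.1} also bounds the jumps of $\uv_h$.
Using $\nu h\le\nu^{1/2}$ for the second inequality, we get
\begin{equation}\label{eq:dual.3}
\sum_{T\in\Th}J_T(\uv_h)^2\lesssim h^2\|\varphi\|_\Omega^2,\qquad\nu^2\sum_{T\in\Th}M_T^2\lesssim\|\varphi\|_\Omega^2 .
\end{equation}
We have $b_h(\ue_h,\pi_hq)=0$ by \eqref{eq:error.equation}, and $b_h(\uv_h,\cdot)=0$ by \eqref{eq:commute}.
Hence $\|\varphi\|_\Omega^2=\Err(z,q;\ue_h)+a_h(\uv_h,\ue_h)$ and $a_h(\ue_h,\uv_h)=\Err(u,p;\uv_h)$.
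It follows that
\[
\|\varphi\|_\Omega^2=\Err(z,q;\ue_h)+2\sum_{T\in\Th}\sum_{F\in\FT}c_{TF}(\gamma_{TF}\uv_T,\gamma_{TF}\ue_T)+\Err(u,p;\uv_h)=:\term_1+2\term_2+\term_3 .
\]

\emph{Estimates of $\term_1$ and $\term_2$.}
Lemma~\ref{lem:consistency} gives $|\term_1|\lesssim h\|\varphi\|_\Omega\en{h}{\ue_h}$.
Since $\sum_{T\in\TF}c_{TF}(z,\widehat e_F)=0$ for each face, \eqref{eq:vhat} yields
\[
\term_2=\sum_{T\in\Th}\Big[\sum_{F\in\FT}c_{TF}(\gamma_{TF}\uv_T-z,\gamma_{TF}\ue_T)-\sum_{F\in\FTs}c_{TF}(z,j_F\ue_h)\Big].
\]
By \eqref{eq:c.bound}, \eqref{eq:jumps} and \eqref{eq:dual.1}--\eqref{eq:dual.3},
\[
|\term_2|\lesssim\nu^{1/2}h^2|z|_{2,\Omega}\en{h}{\ue_h}+h\sum_{T\in\Th}\nu M_TJ_T(\ue_h)\lesssim h\|\varphi\|_\Omega\en{h}{\ue_h}.
\]

\emph{Estimate of $\term_3$.}
As $\eta_T$ is orthogonal to $v_T$ and $\Delta v_T$, Green's formula gives
\[
(L_T\eta_T,v_T)_T+\sum_{F\in\FT}(\partial_n\eta_T,v_T)_F=\sum_{F\in\FT}(\eta_T,\partial_nv_T)_F .
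\]
By \eqref{eq:G}, $(G_T\IT\eta_T,\nabla v_T)_T=\sum_{F\in\FT}(\Pi_F\eta_T,\partial_nv_T)_F$.
The summand in \eqref{eq:representation} is therefore $\term_{3,1}(T)+\term_{3,2}(T)$, with
\begin{align*}
\term_{3,1}(T):={}&(L_T\eta_T,R_T\uv_h-v_T)_T-(G_T\IT\eta_T,G_T\uv_T-\nabla v_T)_T\\
&+\sum_{F\in\FT}\Big[(\partial_n\eta_T,\widehat v_F-v_T)_F-\frac{\kappa_T}{h_T}(\Pi_F\eta_T,\delta_{TF}\uv_T)_F\Big],\\
\term_{3,2}(T):={}&-\nu(P_T\IT\eta_T,P_T\uv_T)_T\\
&+\sum_{F\in\FT}\Big[(\eta_T-\Pi_F\eta_T,\partial_nv_T)_F+c_{TF}(\eta_T,\widehat v_F)-c_{TF}(\Pi_F\eta_T,\gamma_{TF}\uv_T)\Big].
\end{align*}
By \eqref{eq:GP}, \eqref{eq:eta.traces} and $\nu h_T^2<1$,
\[
h_T\|L_T\eta_T\|_T+\|G_T\IT\eta_T\|_T+h_T^{-1}\|P_T\IT\eta_T\|_T\lesssim\App_T(u).
\]
Together with \eqref{eq:GP}, \eqref{eq:R.bound} and \eqref{eq:eta.traces}, this gives $|\term_{3,1}(T)|\lesssim\App_T(u)J_T(\uv_h)$.
Since $\partial_nv_T\in X_F$, the definition of $\Pi_F$ and \eqref{eq:K} give
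\[
|(\eta_T-\Pi_F\eta_T,\partial_nv_T)_F|
=\nu\big|\big(K_F(\eta_T-\Pi_F\eta_T)_t,K_F(\partial_nv_T)_t\big)_F\big|
\lesssim\nu h_T^2\|\eta_T\|_F\|\partial_nv_T\|_F .
\]
With \eqref{eq:c.bound}, \eqref{eq:eta.traces} and \eqref{eq:dual.2}, we deduce that $|\term_{3,2}(T)|\lesssim h_T\App_T(u)\,\nu M_T$.
Summing over $T$ and using \eqref{eq:dual.3} yields $|\term_3|\lesssim h\App(u)\|\varphi\|_\Omega$.

The three estimates and \eqref{eq:e} give $\|\varphi\|_\Omega\lesssim h\App(u)$, as required.\qed

\end{document}
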